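# Radicals in abelian extensions: a short proof and a correction of the entanglement theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Pajaziti, Perissinotto and Perucca gave formulas for the $\ell$-power radicals over a field $K$ that lie in $K(\zeta_4,\zeta_3,\zeta_5,\zeta_7,\dots)$. As stated, their theorem is false, already for $K=\mathbb Q(\sqrt{10})$. We prove a corrected theorem under weaker hypotheses. The proof takes about a page, uses only basic Galois theory, and needs no separate argument for $\ell=2$. We deduce the original formulas in every case in which they are true, and we determine those cases exactly.

## 1. Introduction

### 1.1 Notation

Let $K$ be a field and $\ell\ne\operatorname{char}K$ a prime. We work in a separable closure $K^s$, with compatible primitive roots of unity $\zeta_n$. Let $\mu$ be the group of roots of unity of $\ell$-power order. As in [1], we assume $\mu\not\subseteq K$. Put $q=|\mu\cap K|$ and
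$$R=\{x\in K^s: x^{\ell^n}\in K^\times\text{ for some }n\ge 0\},\qquad S=\{x\in K^s: x^q\in K^\times\}.$$
Thus $R$ is the group of $\ell$-power radicals, and $S$ is the subgroup of Kummer radicals.

Throughout, **$F/K$ is any abelian extension that contains $\zeta_\ell$, and also $\zeta_4$ if $\ell=2$**. Write $|\mu\cap F|=\ell^t$, where $1\le t\le\infty$. The field studied in [1] is $F=K(\zeta_{2\mathcal P})$, generated by the roots of unity whose order is $4$ or an odd prime, and is prime to the characteristic.

The statement in [1] involves one more integer, $w$.

* In the *ordinary case*, $\ell$ is odd or $\zeta_4\in K$. Define $w$ by $q=\ell^w$.
* In the *exceptional case*, $\ell=2$ and $\zeta_4\notin K$, so $q=2$. Put $\xi_n=\zeta_{2^n}+\zeta_{2^n}^{-1}$. If $t<\infty$, let $w\ge2$ be the largest integer with $\xi_w\in K$.

In both cases $w\le t$. For the second, suppose $\xi_n\in K$ with $n\ge2$. An automorphism over $F$ sends $\zeta_{2^n}$ to $\zeta_{2^n}^{\pm1}$ and fixes $\zeta_4$, so it fixes $\zeta_{2^n}$. Hence $n\le t$.

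### 1.2 The statement in [1]

Theorems 1 and 2 of [1] assert the following for $F=K(\zeta_{2\mathcal P})$.

**(I)** $F\cap R=\langle\mu\cap F,\ F\cap S\rangle$. In the exceptional case with $t<\infty$, one adds the generator $1+\zeta_{2^w}$, which is redundant if $t>w$.

**(II)** $F\cap K(R)=K(\mu\cap F,\ F\cap S)$.

**(III)** In the ordinary case with $t\le2w$, we have $F\cap K(R)=F\cap K(S)$, the largest Kummer subextension of $F/K$ of $\ell$-power exponent.

These assertions cannot be proved in that generality, because they are false.

**Counterexample.** Take $K=\mathbb Q(\sqrt{10})$, $\ell=2$ and $\zeta_n=e^{2\pi i/n}$. The field $F=K(\zeta_{2\mathcal P})$ contains $\sqrt5$, hence $\sqrt2$. So $F=\mathbb Q(\zeta_8,\zeta_3,\zeta_5,\zeta_7,\dots)$, with $t=3$ and $w=2$. Put
$$x=\zeta_5-\zeta_5^4,\qquad y=\zeta_5^2-\zeta_5^3,\qquad \theta=(1+\zeta_8)\bigl(x+(\sqrt2-1)y\bigr)\in F.$$
We have $x^2+y^2=-5$, $\ x^2-y^2=xy=-\sqrt5$ and $(1+\zeta_8)^2=\zeta_8(2+\sqrt2)$. Therefore
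$$\theta^2=\zeta_8\bigl((2+\sqrt2)x^2+2\sqrt2\,xy+(2-\sqrt2)y^2\bigr)=-\zeta_8\,(10+3\sqrt{10}).$$
Thus $\theta^8\in K$ but $\theta^4\notin K$. Every element of $\langle\zeta_8,\,1+\zeta_4,\,S\rangle$ has its fourth power in $K$, so (I) fails.

The right side of (II) lies in $K(S)$, and $\theta\in\zeta_{16}S$. So (II) would give $\zeta_{16}\in K(S)$. But $K(S)/K$ has exponent $2$ and $K(\zeta_{16})/K$ has exponent $4$. Hence (II) fails too.

### 1.3 Results

The remedy is to count the roots of unity in $F(S)$ instead of those in $F$. One formula then covers the ordinary and the exceptional case.

**Theorem A (corrected theorem).**

1. For every group $\Gamma$ with $K^\times\subseteq\Gamma\subseteq R$, we have $F\cap K(\Gamma)=K(F\cap\Gamma)$.
2. If $t=\infty$, then $F\cap R=\langle\mu,\ F\cap S\rangle$.
3. If $t<\infty$, then $\mu\cap F(S)$ has finite order $\ell^u\le q\ell^t$, and the coset $\zeta_{\ell^u}S$ meets $F$. For every $\theta\in F\cap\zeta_{\ell^u}S$,
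$$F\cap R=\langle\theta,\ F\cap S\rangle,\qquad F\cap K(R)=K(\theta,\ F\cap S).$$

For $t<\infty$, put
$$u_0=\begin{cases}\max(t,2w)&\text{in the ordinary case,}\\ \max(t,w+1)&\text{in the exceptional case.}\end{cases}$$

**Theorem B (exact range of the original theorem).** If $t=\infty$, then (I) and (II) hold. If $t<\infty$, then $u\ge u_0$, and each of (I), (II) and, where it applies, (III) is equivalent to $u=u_0$. This equality always holds if $\zeta_\ell\notin K$ or $t=w$.

In the numbering of [1], formulas (1), (4) and (5) are therefore true as stated. Formulas (2), (3), (6), (7) and the last sentence of Theorem 1 are true exactly when $t=\infty$ or $u=u_0$.

In the remaining range $0<w<t<\infty$, every value of $u$ allowed by Theorems A and B occurs.

**Theorem C (sharpness).** Fix $\ell$ and, if $\ell=2$, one of the two cases. Let $t>w\ge1$ be integers, with $w\ge2$ if $\ell=2$. Let $u$ be an integer with $\ell^{u_0}\le\ell^u\le q\ell^t$. Then there is an abelian number field $K$ in the given case for which $F=K(\zeta_{2\mathcal P})$ has invariants $w,t,u$. In particular, the original theorem has a counterexample for every such $(\ell,w,t)$.

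### 1.4 Earlier work and what is new

The classical results are Kneser's theorem on linear independence of radicals [2] and Schinzel's theorem on abelian binomials [8]. Lenstra [3] and Palenstijn [5] developed the theory of entanglement. Perucca [6], building on Rybowicz [7], gives degree formulas for radical extensions in terms of the radicals lying in certain cyclotomic extensions.

The only argument for (I)–(III) that I know is the one in [1]. It uses the theorems of Kneser, Schinzel and Zsigmondy, three auxiliary theorems, and a long case analysis for $\ell=2$. Section 4.1 identifies its invalid step.

The proofs of Theorems A and B use none of these results. They rest on two lemmas, proved here in full, whose statements are classical.

* Lemma 1 is a form of Schinzel's theorem. Exploiting the commutation of two automorphisms is a known device: compare the short proofs of that theorem in [4] and [9], and Sah's lemma in group cohomology.
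* Lemma 2 is a special case of Kneser's theorem. We prove it by the shortest-relation method of Dedekind and Artin.

Versions of Theorem A(1) for cyclotomic $F$, and the identity (3.1) below, appear in [1]. To my knowledge, the new results are the counterexamples, Theorem A(3), the criterion in Theorem B, and Theorem C. The uniform derivation of all valid cases of (I)–(III) also appears to be new.

## 2. Proof of Theorem A

We use three elementary facts.

* The proper subgroups of $\mu$ are finite and cyclic, and they form a chain.
* An automorphism $\sigma$ over $K$ acts on $\mu$ as $\zeta\mapsto\zeta^a$ for some $a\in\mathbb Z_\ell^\times$. Also $\sigma\alpha/\alpha\in\mu$ for every $\alpha\in R$.
* Let $v$ be the $\ell$-adic valuation. If $a\equiv1\pmod\ell$, and $a\equiv1\pmod4$ when $\ell=2$, then for $n\ge1$
$$v(1+a+\dots+a^{n-1})=v(n),\quad\text{hence}\quad v(a^n-1)=v(a-1)+v(n).\tag{2.1}$$

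The last fact is "lifting the exponent". It reduces to the case of prime $n$. The sum is congruent to $n$ modulo $\ell$, and for $n=\ell$ it is congruent to $\ell+\binom{\ell}{2}(a-1)\equiv\ell$ modulo $\ell^2$.

**Lemma 1.** $F\cap R\subseteq\mu S$.

*Proof.* The group $G=\operatorname{Gal}(F(\mu)/K)$ is abelian. Choose $\sigma\in G$ that moves $\zeta_{\ell q}$. The elements of $\mu$ fixed by $\sigma$ are then exactly the $q$-th roots of unity. So the endomorphism $\zeta\mapsto\sigma\zeta/\zeta$ of $\mu$ has finite kernel. Its image is infinite, and hence is all of $\mu$.

Given $\alpha\in F\cap R$, choose $\zeta\in\mu$ with $\sigma\zeta/\zeta=\sigma\alpha/\alpha$. Then $\sigma$ fixes $\beta=\alpha/\zeta$. Every $\tau\in G$ commutes with $\sigma$, so $\sigma$ also fixes $\tau\beta/\beta\in\mu$. Hence $(\tau\beta/\beta)^q=1$ for all $\tau\in G$, which says that $\beta^q\in K$. ∎

**Lemma 2.** The $F$-linear span of $R\setminus F$ contains no nonzero element of $F$.

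*Proof.* Otherwise we can write
$$1=c_1\alpha_1+\dots+c_n\alpha_n,\qquad c_i\in F,\quad\alpha_i\in R\setminus F,$$
with $n$ minimal. Choose $\sigma\in\operatorname{Gal}(K^s/F)$ that moves some $\alpha_i$, and write $\sigma\alpha_i=\eta_i\alpha_i$ with $\eta_i\in\mu$. If $\sigma$ acts on $\mu$ by the exponent $a$, then
$$\sigma^\ell\alpha_i=\eta_i^{\,1+a+\dots+a^{\ell-1}}\alpha_i .$$
Since $\sigma$ fixes $\zeta_\ell$, and $\zeta_4$ if $\ell=2$, formula (2.1) applies. So replacing $\sigma$ by $\sigma^\ell$ divides the order of each $\eta_i\ne1$ by exactly $\ell$.

We may therefore assume that all $\eta_i^\ell=1$ and, after renumbering, that $\eta_1\neq1$. All the $\eta_i$ now lie in $F$. Applying $\sigma-\eta_1$ to the relation gives
$$1-\eta_1=\sum_{i\ge2}c_i(\eta_i-\eta_1)\alpha_i .$$
Dividing by $1-\eta_1$ gives a shorter relation, a contradiction. ∎

**Proof of Theorem A.**

(1) The field $K(\Gamma)$ is the $K$-span of $\Gamma$. Write $x\in F\cap K(\Gamma)$ as $y+z$, with $y$ in the $K$-span of $F\cap\Gamma$ and $z$ in the $K$-span of $\Gamma\setminus F$. Then $z=x-y\in F$, so $z=0$ by Lemma 2. Thus $x\in K(F\cap\Gamma)$. The reverse inclusion is clear.

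(2) This is immediate from Lemma 1, since $\mu\subseteq F$.

(3) For $\zeta\in\mu$ we claim that
$$\zeta S\text{ meets }F\iff\zeta\in F(S).\tag{2.2}$$
The implication $\Rightarrow$ is clear. Conversely, if $\zeta\in F(S)$, then $\zeta^{-1}$ lies in the $F$-span of $S$. So $1$ lies in the $F$-span of $\zeta S$, and $\zeta S$ meets $F$ by Lemma 2.

If $\zeta S$ meets $F$, then $\zeta^q\in F$. So (2.2) shows that $\mu\cap F(S)$ has order $\ell^u\le q\ell^t$, and that $\zeta_{\ell^u}S$ meets $F$.

Let $\theta\in F\cap\zeta_{\ell^u}S$ and $\alpha\in F\cap R$. By Lemma 1, $\alpha\in\zeta S$ for some $\zeta\in\mu$. By (2.2), $\zeta=\zeta_{\ell^u}^{\,k}$ for some $k$. Hence $\alpha/\theta^k\in F\cap S$. This proves the formula for $F\cap R$, and the formula for $F\cap K(R)$ follows from (1). ∎

## 3. Proof of Theorem B

If $t=\infty$, then (I) and (II) follow from Theorem A(2) and A(1). Assume $t<\infty$.

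In the exceptional case we have
$$1+\zeta_{2^w}=\zeta_{2^{w+1}}\,\xi_{w+1},\qquad \xi_{w+1}^2=2+\xi_w\in K^\times.\tag{3.1}$$
So $1+\zeta_{2^w}\in F\cap\zeta_{2^{w+1}}S$. If $t>w$, both factors lie in $F$, so this generator is indeed redundant in (I).

**The bound $u\ge u_0$.** The coset $\zeta_{\ell^{u_0}}S$ contains the following element of $F$:
$$\theta_0=\begin{cases}\zeta_{\ell^t}&\text{if }u_0=t,\\ 1&\text{if }u_0>t\text{ in the ordinary case, since }\zeta_{\ell^{2w}}\in S,\\ 1+\zeta_{2^w}&\text{if }u_0>t\text{ in the exceptional case.}\end{cases}$$
Hence $\ell^{u_0}\le\ell^u\le q\ell^t$. If $\zeta_\ell\notin K$ (that is, $w=0$) or if $t=w$, the two bounds coincide, and so $u=u_0$.

**$u=u_0$ implies (I).** Take $\theta=\theta_0$ in Theorem A(3).

**(I) implies (II).** Apply Theorem A(1) with $\Gamma=R$. In the exceptional case, note that $1+\zeta_{2^w}\in K(\mu\cap F)$.

**(II) is equivalent to (III), where the latter applies.** Here $\mu\cap F\subseteq S$. So the right side of (II) is $K(F\cap S)$, which equals $F\cap K(S)$ by Theorem A(1). By Kummer theory, $K(S)$ is the largest abelian extension of $K$ of exponent dividing $q$. This gives the description of $F\cap K(S)$ in (III).

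**(II) implies $u=u_0$.** We may assume $w\ge1$. Choose $\sigma\in\operatorname{Gal}(K^s/K)$ that moves $\zeta_{\ell^{w+1}}$ in the ordinary case, or $\xi_{w+1}$ in the exceptional case. Its exponent $a$ on $\mu$ satisfies $v(a-1)=w$ in the first case, and $v(\pm a-1)=w$ for one choice of sign in the second.

Put $n=\ell^{u_0-w}$, which is a multiple of $q$. Since $\sigma$ multiplies each element of $S$ by a $q$-th root of unity, and these lie in $K$, the automorphism $\sigma^n$ fixes $S$ pointwise. By (2.1), $v(a^n-1)=u_0\ge t$; the sign does not matter in the exceptional case, as $n$ is even.

Thus $\sigma^n$ fixes the right side of (II) pointwise. If (II) holds, then $\sigma^n$ fixes the element $\theta\in\zeta_{\ell^u}S$ of Theorem A, and so it fixes $\zeta_{\ell^u}$. Therefore $u\le v(a^n-1)=u_0$. ∎

## 4. The failure of the original statement

Theorems A and B do not depend on this section.

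### 4.1 The invalid step

The proofs of Theorems 1 and 2 in [1] both take a Kummer radical $\beta\in S\cap F(\zeta)$, with $\zeta\in\mu$, and factor it as
$$\beta=\beta'\gamma,\qquad\beta'\in S\cap K(\zeta),\quad\gamma\in S\cap F.$$
Such a factorisation need not exist when $F\cap K(\zeta)\ne K$.

In the counterexample of §1.2, take $\zeta=\zeta_{16}$ and $\beta=\theta/\zeta_{16}$, a square root of $-10-3\sqrt{10}$. The largest subextension of $K(\zeta_{16})/K$ of exponent $2$ is $K(\zeta_8)\subseteq F$. So both factors would lie in $F$. But $\beta\notin F$, because $\zeta_{16}\notin F$.

### 4.2 Computing $u$

Let $\mathcal G=\operatorname{Gal}(K^{\mathrm{ab}}/K)$. By Kummer theory, $K(S)$ is the fixed field of the closed subgroup of $q$-th powers in $\mathcal G$. So $F(S)$ is the fixed field of those $q$-th powers that are trivial on $F$. Writing $a_\tau$ for the exponent by which $\tau$ acts on $\mu$, we obtain
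$$u=\min\{\,v(a_\tau^{\,q}-1):\ \tau\in\mathcal G,\ \tau^q|_F=1\,\}.\tag{4.1}$$
In particular, for $F=K(\zeta_{2\mathcal P})$ the integer $u$ depends only on the Galois action on roots of unity, as $t$ and $w$ do.

### 4.3 Proof of Theorem C

Let $w,t,u$ be the prescribed integers. By Dirichlet's theorem there is a prime $p$ with $v(p-1)=u-w$. Since $u\ge u_0$, both $q$ and $\ell^{t-w}$ divide $p-1$. Put $a=1+\ell^w$ in the ordinary case and $a=-1-2^w$ in the exceptional case.

Choose $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ that

* acts on $\mu$ by the exponent $a$,
* generates $\operatorname{Gal}(\mathbb Q(\zeta_p)/\mathbb Q)$, and
* fixes all roots of unity of order prime to $\ell p$.

Let $K$ be the fixed field of $\sigma$ in $L=\mathbb Q(\zeta_{\ell^t},\zeta_p)$. By the choice of $a$, the field $K$ is in the prescribed case and has the prescribed $w$.

The order of $a$ modulo $\ell^t$ is $\ell^{t-w}$, which divides $p-1$. So $\sigma|_L$ has order $p-1$, and $L=K(\zeta_p)$. Hence $F=K(\zeta_{2\mathcal P})=\mathbb Q(\zeta_{\ell^t},\zeta_{2\mathcal P})$ has the prescribed $t$.

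It remains to show that the minimum in (4.1) is the prescribed $u$. Let $\tau\in\mathcal G$ satisfy $\tau^q|_F=1$, and write $\tau|_L=\sigma^m|_L$ with $m\ge1$. Then $p-1$ divides $mq$, so (2.1) gives $a^{mq}\equiv1\pmod{\ell^u}$. Also $a_\tau\equiv a^m\pmod{\ell^t}$, so
$$a_\tau^{\,q}\equiv a^{mq}\pmod{q\ell^t}.$$
Since $\ell^u$ divides $q\ell^t$, we get $v(a_\tau^{\,q}-1)\ge u$.

Equality is attained by $\tau=\sigma^{(p-1)/q}$. Indeed, $\sigma^{p-1}$ is trivial on $F$, and $v(a^{p-1}-1)=w+v(p-1)=u$.

Finally, $t>w\ge1$ implies $\ell^{u_0}<q\ell^t$. We may therefore prescribe $u>u_0$, and then the original theorem fails by Theorem B. ∎

### 4.4 A direct check for an odd prime

Take $\ell=3$, $(w,t,u)=(1,2,3)$ and $p=19$. Then $K$ is the sextic subfield of $L=\mathbb Q(\zeta_9,\zeta_{19})$ fixed by
$$\sigma:\ \zeta_9\mapsto\zeta_9^4,\quad\zeta_{19}\mapsto\zeta_{19}^2 .$$
We have $N_{L/K}(\zeta_9)=(\zeta_9^{1+4+7})^6=1$. Hilbert's Theorem 90 gives $\theta\in L^\times\subseteq F^\times$ with $\sigma\theta=\zeta_9\theta$. Thus $\theta^9\in K$ and $\theta^3\notin K$. Every element of $\langle\zeta_9,\,F\cap S\rangle$ has its cube in $K$. So formula (3) in Theorem 1 of [1] fails, as Theorems B and C predict.
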